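\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Tautness over arbitrary fields and in mixed characteristic]{Tautness of two-dimensional $F$-regular singularities over arbitrary fields and in mixed characteristic}
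\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Tanaka proved that an $F$-regular surface singularity over an algebraically closed field is determined by its dual graph.
We remove the assumption that the field is algebraically closed: the singularity is determined by the graph with its Galois action, together with one conic if the graph is a chain of odd length.
It follows that $F$-regular varieties are \'etale locally products in codimension two.
For an arbitrary graph, we prove that tautness over an imperfect separably closed field is equivalent to the vanishing of $H^1$ of the logarithmic tangent sheaf, and we decide this condition for all graphs of $F$-pure singularities.
We also prove a Cohen structure theorem for rational surface singularities, which extends these tautness results to mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

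We fix a prime $p$ and put $k_0=\overline{\mathbb{F}}_p$.
A \textit{singularity} is the spectrum $X$ of a complete, normal, non-regular Noetherian local ring $R$ of dimension two whose residue field $k$ has characteristic $p$.
The ring $R$ may have mixed characteristic.
If a coefficient field $k\subset R$ is given, we say that $X$ is a singularity \textit{over $k$}, and isomorphisms are then required to be $k$-linear.
We write $k^s$ for a separable closure of $k$ and $X^s$ for the completed strict henselization of $X$.

\begin{defn}
A resolution $Y\to X$ is \textit{good} if its reduced exceptional curve $E=\bigcup E_i$ is a simple normal crossing divisor, each $E_i$ is smooth over $k$, and the residue fields of the nodes of $E$ are separable over $k$.
We say that $X$ \textit{has a graph} if the minimal log resolution of $X^s$ is good.
The \textit{graph} $\Gamma_X$ is then the dual graph of that resolution, weighted by genera and self-intersection numbers.
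It carries an action of $\mathrm{Gal}(k^s/k)$.
\end{defn}

If $k$ is perfect, every log resolution is good.
Every graph is the graph of some singularity over $k_0$ \cite[Corollary 1.7]{Sch}.

\begin{defn}
A graph $\Gamma$ is \textit{taut over} a separably closed field $K$ if all singularities over $K$ with graph $\Gamma$ are isomorphic.
\end{defn}

Laufer \cite{Lau2} classified the taut graphs over $\mathbb{C}$.
Over algebraically closed fields of positive characteristic, Artin \cite{Art77} listed the rational double points, Lee and Nakayama \cite{LN} treated chains, and Sch\"uller \cite{Sch} gave a cohomological sufficient condition for tautness.
Using that condition and Hara's classification \cite{Har}, Tanaka \cite[Theorem 1.3]{Tan} proved that $F$-regular singularities over such fields are taut.

Other residue fields occur naturally. For instance, a point of codimension two on a threefold in characteristic $p$ has an imperfect residue field.
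Kawakami and Sato \cite{KS} recently extended Hara's classification of graphs to this setting.
Equations are known for rational double points over separably closed fields when $p>5$ (\cite[\S 25]{Lip}, \cite[\S 3]{CMPST}), and for those which are linearly reductive quotients over perfect fields \cite{LS}.
Our main theorem determines the isomorphism class of every $F$-regular singularity.

\begin{thm}\label{main}
Let $X$ and $X'$ be singularities over a field $k$ of characteristic $p$, and assume that $X$ is $F$-regular.
Then $X\cong X'$ if and only if the following hold.
\begin{enumerate}
\item $X'$ has a graph, and there is a Galois-equivariant isomorphism $\Gamma_X\cong\Gamma_{X'}$.
\item If $\Gamma_X$ is a chain of odd length, then the middle curves of the two minimal resolutions, which are conics over $k$, are isomorphic.
\end{enumerate}
Moreover, $\Gamma_X$ is taut over every separably closed field of characteristic $p$.
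\end{thm}

The cones over smooth conics show that (2) cannot be omitted.
The last assertion does not follow formally from Tanaka's theorem: there are $F$-pure singularities with the same graph which become isomorphic only after an inseparable extension (Section \ref{example}).
As a consequence we obtain an analogue of the description of complex klt varieties in codimension two \cite[\S 9]{GKKP}.

\begin{cor}\label{codim}
Let $M$ be an $F$-regular variety of dimension $n\ge2$ over an algebraically closed field.
Outside a closed subset of codimension at least three, $M$ is \'etale locally isomorphic to $(\Aff^2/G)\times\Aff^{n-2}$ for finite linearly reductive subgroup schemes $G\subset \mathrm{GL}_2$.
\end{cor}

We next characterize all the graphs for which the last assertion of Theorem \ref{main} holds.
Let $\Theta_Y$ be the tangent sheaf and $S_Y=\Theta_Y(-\log E)$.

\begin{thm}\label{crit}
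For a graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is taut over some imperfect separably closed field of characteristic $p$.
\item $\Gamma$ is taut over every separably closed field of characteristic $p$.
\item $H^1(Y,S_Y)=0$ for the minimal log resolution $Y$ of every singularity over $k_0$ with graph $\Gamma$.
\end{enumerate}
\end{thm}

We call such a graph \textit{universally taut}.
Over $\mathbb{C}$, the corresponding criterion is due to Laufer \cite{Lau1} and Wahl; see \cite{PS} for a recent account.
Sch\"uller conjectured that cohomological vanishing is also necessary for tautness in characteristic $p$ (see \cite[Remark 3.5]{Tan}).
Theorem \ref{crit} proves this necessity when the algebraically closed field is replaced by an imperfect separably closed one.

In mixed characteristic, the graph does not determine the ring \cite[\S 1]{CMPST}.
Already the complete regular local rings of dimension two form a family $\Lambda[[x,y]]/(p-f)$, $f\in(x,y)$, where $\Lambda$ is a Cohen ring of $k$.
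We show that for universally taut rational graphs, the element $f$ is the only new parameter.

\begin{thm}\label{mixed}
Let $X=\Spec R$ be a singularity of mixed characteristic with a good resolution $Y$.
Assume that $X$ is rational, or that $K_Y+E$ is numerically trivial.
\begin{enumerate}
\item There are a flat complete Noetherian local $\Lambda$-algebra $A=\Lambda\oplus A_+$, where $A_+$ is an ideal, and an element $f\in A_+$ such that
\[R\cong A/(p-f).\]
For every $f'\in A_+$, including $f'=0$, the scheme $\Spec A/(p-f')$ is a singularity having a good resolution with the same exceptional curve and self-intersection numbers as $Y$.
\item If $k$ is separably closed and $\Gamma_X$ is universally taut, then $Y$ and $A$ can be chosen so that $A$ depends only on $k$ and $\Gamma_X$.
\item If $k$ is arbitrary and $\Gamma_X$ is the graph of an $F$-regular singularity of characteristic $p$, then they can be chosen so that $A$ depends only on $k$ and the data in Theorem \ref{main}.
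\end{enumerate}
\end{thm}

The closest earlier results are Kato's structure theorem for log regular rings \cite{Kat} and the normal forms of rational double points for $p>5$ and $k=k^s$ in \cite[Theorem B]{CMPST}.

Theorems \ref{crit}, \ref{main} and \ref{mixed} are proved in Sections 3, 4 and 5, respectively.
Their proofs do not use Tanaka's theorem.
We make universal tautness explicit for all rational graphs with one center (Proposition \ref{star}) and for all graphs of $F$-pure singularities (Theorem \ref{Fpure}).
For other graphs we give only the criterion.

\section{$F$-singularities and their graphs}

\begin{defn}
Let $R$ be a Noetherian domain of characteristic $p$ such that $R^{1/p}$ is finite over $R$.
It is \textit{$F$-pure} if $R\to R^{1/p}$ splits as a map of $R$-modules.
It is \textit{$F$-regular} if for each $c\ne0$ the map $R\to R^{1/p^e}$, $1\mapsto c^{1/p^e}$, splits for some $e$.
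\end{defn}

This definition includes the finiteness of $[k:k^p]$.
Our proof of Theorem \ref{main} uses only the shape of the graph, and in that form it applies to all fields (Proposition \ref{strong}).

\begin{defn}
Let $\Gamma$ be a tree with all genera zero.
A \textit{center} is a vertex of valency at least three.
The graph is a \textit{chain} if it has no center, and \textit{star-shaped} if it has exactly one.
To a branch with self-intersection numbers $-b_1,\dots,-b_l$, read from the center outwards, we attach the coprime positive integers $d,e$ with
\[d/e=b_1-1/(b_2-1/(\cdots-1/b_l)).\]
The \textit{type} of a star-shaped graph is the list of the numbers $d$.
A \textit{Hara graph} is a chain, or a star-shaped graph of type
\[(2,2,d)\ \ (p\ge3),\qquad (2,3,3),\ (2,3,4)\ \ (p\ge5),\qquad (2,3,5)\ \ (p\ge7).\]
\end{defn}

We use two results of Lipman \cite[Theorems 27.1 and 12.1]{Lip}.
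First, $X$ is rational if and only if $\chi(\cO_Z)>0$ for all exceptional divisors $Z>0$ on a resolution.
Thus rationality is a property of the graph, and the minimal log resolution corresponding to a rational graph is the minimal resolution.
Second, a numerically trivial line bundle on a resolution of a rational singularity is trivial.

\begin{prop}[{\cite[Theorem 1.1]{Har}, \cite[Theorem A]{KS}}]\label{Hara}
An $F$-regular singularity is rational and has a graph, which is a Hara graph.
Conversely, a singularity over an algebraically closed field whose graph is a Hara graph is $F$-regular.
\end{prop}

For a general field, the statement in \cite{KS} is that the exceptional components of the minimal resolution are geometrically reduced and form a possibly twisted Hara graph.
To obtain the form above, apply it to a finite \'etale cover of $X$ on which the components are geometrically irreducible.
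They are then smooth conics, and $\chi(\cO_Z)>0$ shows that $E_i\cdot E_j\le1$ for $i\ne j$ and that no three components meet.

\begin{prop}[{\cite[Theorem 1.2]{Har}, \cite{MS}}]\label{HaraPure}
Let $X$ be an $F$-pure singularity over $k_0$ which is not $F$-regular.
If $X$ is not rational, it is simple elliptic or a cusp.
If $X$ is rational, one of the following holds.
\begin{enumerate}
\item $X$ is a rational double point.
\item $\Gamma_X$ has type $(3,3,3)$ or $(2,3,6)$ with $p\equiv1 \pmod 3$, type $(2,4,4)$ with $p\equiv1\pmod 4$, or type $(2,2,2,2)$.
\item $p\neq2$ and $\Gamma_X$ is a $\tilde D$-graph, that is, a chain of length at least two with two $(-2)$-curves attached to each of its ends.
\end{enumerate}
\end{prop}

\section{A tautness criterion over imperfect fields}

\subsection{Formal surfaces}
A \textit{formal surface} over $k$ is a formal $k$-scheme $Y$ with the following properties.
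Its reduced subscheme $E$ is a projective curve with smooth components and $H^0(\cO_E)=k$.
It is covered by open sets with \textit{coordinates} $x,y$, meaning an \'etale map to the completion of $\Aff^2$ along $y=0$ or along $xy=0$.
Finally, the intersection matrix of $E$ is negative definite.

The completion of a good resolution over $k$ along $E$ is a formal surface.
Conversely, every formal surface arises from a unique good resolution, with $R=H^0(Y,\cO_Y)$, by Artin's formal contraction theorem \cite[Theorem 6.2]{Art70} and Grothendieck's existence theorem.
We identify the two objects.
Since $E$ is covered by two affine open sets, $H^1$ is right exact on coherent sheaves.

The next lemma is the finite determinacy argument of Grauert and Laufer; compare \cite[\S 2]{Sch}.

\begin{lem}\label{finite}
Given $\Gamma$, there is an exceptional divisor $Z\ge2E$, invariant under the automorphisms of $\Gamma$, such that for all formal surfaces $Y,Y'$ with graph $\Gamma$ over a separably closed field:
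\begin{enumerate}
\item $H^1(Y,S_Y)=H^1(Z,S_Y|_Z)$;
\item every isomorphism $Z\to Z'$ extends to an isomorphism $Y\to Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an invariant divisor $H>0$ with $H\cdot E_i<0$ for all $i$.
Let $\mathcal{F}$ be $S_Y|_H$, or the pull-back of $\Theta_{Y'}$ by a morphism $H\to Y'$ inducing an isomorphism $E\to E'$.
Then $\mathcal{F}$ is filtered by line bundles on the $E_i$ whose degrees are bounded in terms of $\Gamma$.
So there is $n_0\ge2$, depending only on $\Gamma$, with $H^1(H,\mathcal{F}(-nH))=0$ for $n\ge n_0$.
Put $Z=n_0H$. This gives (1).

Since $Y'$ is formally smooth, the obstruction to extending a morphism $nH\to Y'$ to $(n+1)H$ lies in one of these groups.
Hence an isomorphism $Z\to Z'$ extends to a morphism $Y\to Y'$.
As $Z\ge2E$, it pulls back a local equation of $E'$ to one of $E$, and so it is an isomorphism.
\end{proof}

\subsection{Regluing a formal surface}
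Assume that $\Gamma$ is \textit{potentially taut}: all genera are zero and all valencies are at most three.
We use a variant of Laufer's plumbing construction.

Fix a formal surface $Y_0$ over $k_0$ with graph $\Gamma$.
On each $E_i\cong\PP^1$ mark three points $x=0,1,\infty$ which include its nodes, and let $E_i^\circ$ be their complement.
For a marked point $w$, let $U_w$ be the affine open set consisting of $w$ and those $E_i^\circ$ with $w\in E_i$.
Fix isomorphisms $Y_0|_{E_i^\circ}\cong\Spf\cO(E_i^\circ)[[y]]$.

A \textit{gluing datum} over a $k_0$-algebra $O$ assigns to each pair $(i,w)$ with $w\in E_i$ two series $a,u\in(\cO(E_i^\circ)\otimes O)[[y]]$ with $u|_{y=0}\in O^\times$.
After base change to $O$, glue the piece $Y_0|_{U_w}$ to the piece $Y_0|_{E_i^\circ}$ by
\[x\mapsto x+ya,\qquad y\mapsto yu.\]
Two pieces $Y_0|_{U_w}$ are identified only through the pieces $Y_0|_{E_i^\circ}$, so no cocycle condition arises.
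The result is a family $Y(a,u)$ of formal surfaces over $O$.
Its fibers have graph $\Gamma$, because $u|_{y=0}$ is constant along $E_i^\circ$.

\begin{lem}\label{reglue}
\begin{enumerate}
\item Every formal surface $Y$ with graph $\Gamma$ over a separably closed field $K$ is isomorphic to $Y(a,u)$ for a gluing datum over $K$.
\item Every class in $H^1(Y_0,S_{Y_0})$ is represented by vector fields $ya\,\partial_x+yb\,\partial_y$ on $Y_0|_{E_i^\circ}$, one for each pair $(i,w)$, with $b|_{y=0}\in k_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Identify the reduced curves of $Y$ and $Y_0\otimes K$, and the two conormal bundles of each $E_i$.
It suffices to find isomorphisms over each $U_w$ and $E_i^\circ$ which are the identity on the curve and are constants on the conormal bundles.

Let $w\in E_i\cap E_j$ be a node.
Let $t_i$ be a coordinate on $E_i$ with its zero at $w$ and its pole at another marked point.
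Let $n_i$ generate the conormal bundle of $E_i$ over $U_w\cap E_i$.
Define $t_j,n_j$ likewise.
The ideal of $E_i$ restricts to the conormal bundle on $E_i$ and to the ideal $(t_j)$ on $E_j$.
For a suitable $c\in K^\times$, the sections $cn_i$ and $t_j$ agree at $w$, so they lift to a generator $y$ of this ideal over $U_w$.
Define $x$ symmetrically.
Then $(x,y)$ identifies $Y|_{U_w}$ with a fixed open subset of the completion of $\Aff^2$ along $xy=0$.
Doing the same for $Y_0\otimes K$ and matching coordinates gives the required isomorphism.
On the open sets without a node, lift a coordinate of $E_i$ and a generator of its conormal bundle.

(2) For a coherent sheaf $\mathcal{F}$, the group $H^1(\mathcal{F})$ is the cokernel of
\[\bigoplus_w\mathcal{F}(U_w)\oplus\bigoplus_i\mathcal{F}(E_i^\circ)\longrightarrow\bigoplus_{(i,w)}\mathcal{F}(E_i^\circ).\]
Let $N_i\subset E_i$ be the divisor of nodes.
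The filtration $S\supset\Theta(-E)\supset S(-E)$ has quotients $\bigoplus\Theta_{E_i}(-N_i)$ and $\bigoplus\cO_{E_i}(-N_i)$.
The first has no $H^1$, since $\deg N_i\le3$.
So every class is represented by fields $ya\,\partial_x+yb\,\partial_y$, whose image in the second quotient is $b|_{y=0}$.
The connecting map $H^0(\cO_{N_i})\to H^1(\cO_{E_i}(-N_i))$ is surjective, so the latter group is spanned by constant cochains.
Sections of $S(-E)$ have $b|_{y=0}=0$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Clearly (2) implies (1).

\textit{(3) implies (2).}
The sheaf $S_Y$ surjects onto $\Theta_{E_i}(-N_i)$, which therefore has no $H^1$.
So $\Gamma$ is potentially taut.
Let $Y=Y(a,u)$ be a formal surface with graph $\Gamma$ over a separably closed field $K$.
We show that $Y\cong Y_0\otimes K$.

By Lemma \ref{finite} we may assume that all $a,u$ are polynomials in $y$.
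They are $K$-linear combinations of finitely many polynomials defined over $k_0$.
Replace the scalars by indeterminates, inverting those which give $u|_{y=0}$.
We get a family over a $k_0$-variety $T=\Aff^r\times\mathbb{G}_m^{r'}$ which has $Y_0$ as a closed fiber and $Y$ as the fiber over a $K$-point.
Let $Z_T\to T$ be the flat projective family of the divisors $Z$.
For a closed point $s\in T$, let $I_s\to T$ be the scheme of isomorphisms $Z_s\times T\to Z_T$ which carry each $E_i\times T$ onto itself.
It is locally of finite type.

We claim that $I_s\to T$ is smooth.
Let $O'\to O$ be a small extension of Artin local $k_0$-algebras over $T$ with residue field $k_0$, and let $\varphi\in I_s(O)$.
Locally, $\varphi$ pulls back the equation of each component $E_i$ to a unit times the equation of $E_i$.
Lift these units and, away from the nodes, the pull-back of the other coordinate.
Since coordinates are \'etale, this lifts $\varphi$ locally to $O'$.
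The local liftings form a torsor under the sheaf of derivations of $\cO_{Z_s}$ preserving the ideals of the $E_i$.
This sheaf is a quotient of $S_{Y_s}$, so its $H^1$ vanishes by (3).
Thus $\varphi$ lifts globally, and the claim follows.

The images of the $I_s$ are open and cover $T$.
Since $T$ is irreducible, any two of them share a closed point, and hence they coincide.
So every $I_s\to T$ is smooth and surjective.
A nonempty smooth scheme over $K$ has a $K$-point.
Taking $s$ with $Y_s=Y_0$ and applying Lemma \ref{finite}, we obtain $Y\cong Y_0\otimes K$.

\textit{(1) implies (3).}
Let $\Gamma$ be taut over an imperfect separably closed field $K$.
A scheme locally of finite type over $k_0$ with a $K$-point has a $k_0$-point.
Applying this to the isomorphism schemes of the divisors $Z$, we see that $\Gamma$ is taut over $k_0$.
It is therefore potentially taut \cite[Lemma 1.8]{Sch}.

Suppose that $0\ne\xi\in H^1(Y_0,S_{Y_0})$ for some $Y_0$ over $k_0$, and represent $\xi$ as in Lemma \ref{reglue}.
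Choose $t\in K\setminus K^p$ and a derivation $\delta$ of $K$ with $\delta(t)=1$.
Then $t$ is transcendental over $k_0$ and $\delta(k_0)=0$.
Let $O=k_0[t]_{(t)}$ and $Y_O=Y(ta,1+tb)$.
By tautness, $Y_K\cong Y_0\otimes K$.

The $O$-module $H=H^1(Z_O,S_{Y_O/O}|_{Z_O})$ is finitely generated.
It commutes with base change, being a top cohomology group.
By Lemma \ref{finite} and the isomorphism above, its two fibers have the same dimension.
Hence $H$ is free.

On each piece of $Y_O$, let $\partial_t$ act on coefficients.
The differences on the overlaps define a class $\kappa\in H$ which reduces to $\pm\xi$ at $t=0$.
Since $H$ is free, $\kappa$ is nonzero in $H\otimes K=H^1(Y_K,S_{Y_K})$.
Now let $\delta$ act on coefficients on each piece of $Y_K$.
The differences form the same cochain, because the gluing maps are defined over $O$ and $\delta|_O=\partial_t$.
So $\kappa$ is the obstruction to extending $\delta$ to a derivation of $\cO_{Y_K}$ which preserves the ideal of $E$.
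Such an extension exists on $Y_0\otimes K$, a contradiction. \qed

\begin{rem}
The multiplicities of Sch\"uller's plumbing scheme $P\subset Y$ are prime to $p$, so $\Theta_P$ is a quotient of $S_Y$.
Thus (1) implies $H^1(P,\Theta_P)=0$, which is the vanishing in his conjecture.
\end{rem}

\section{Proof of the main theorem}

In this section $\Gamma$ is a chain, or a rational star-shaped graph with three branches.
We compare a singularity $X=\Spec R$ with graph $\Gamma$ to a graded ring of the kind studied by Pinkham \cite{Pin} and Demazure \cite{Dem}.
The filtration that we use was studied over algebraically closed fields by Tomari and Watanabe \cite{TW}.

\subsection{The central curve}\label{central}
Let $W$ be the minimal resolution of $X$, blown up at the middle node if $\Gamma$ is a chain of even length.
Over $k^s$, the graph of $W$ has a center or a middle vertex.
This vertex is Galois invariant, so it defines a smooth conic $C\subset W$ over $k$.
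Put $b=-C^2$.

The branches meet $C$ in a finite \'etale $k$-scheme $\Sigma$ of degree $r\in\{0,2,3\}$.
The branch at a closed point $P\in\Sigma$ is a chain $E_{P,1},\dots,E_{P,l}$ of projective lines over $k(P)$, with numbers $d_P,e_P$.
For $P\notin\Sigma$ put $d_P=1$ and $e_P=0$.
In particular $W$ is a good resolution.

Choose a rational function $\tau$ with $\ord_C\tau=1$.
Then $N=(\dv\tau-C)|_C$ is a divisor of degree $b$ on $C$. Put
\[D=N-\sum_{P}\frac{e_P}{d_P}P,\qquad B=\bigoplus_{n\ge0}H^0(C,\cO_C(\fl{nD})).\]
Negative definiteness gives $\deg D>0$. Moreover
\begin{equation}\label{ratl}
\deg\fl{nD}\ge-1\qquad(n\ge1).
\end{equation}
This is Pinkham's numerical condition for $\Gamma$ to be rational \cite[\S5]{Pin}.
For Hara graphs it is immediate, since rounding down loses at most $\sum(1-1/d_P)\deg P<2$.

\subsection{The associated graded ring}
Let $F^n=\{g\in R\mid\ord_Cg\ge n\}$.
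By Chevalley's theorem, this filtration defines the usual topology of $R$.

\begin{lem}\label{gr}
The maps $g\mapsto(g/\tau^n)|_C$ induce an isomorphism $\bigoplus F^n/F^{n+1}\cong B$.
\end{lem}

\begin{proof}
On a branch with numbers $d,e$, the linear system
\begin{equation}\label{rec}
m_0=n,\qquad m_{l+1}=c,\qquad m_{j-1}+m_{j+1}=b_jm_j\quad(1\le j\le l)
\end{equation}
has a unique rational solution, and $m_1=(ne+c)/d$.

Let $g\in R$ have order $n$ along $C$.
The exceptional part of $\dv g$ has nonpositive degree on every $E_{P,j}$.
By negative definiteness, its coefficients are at least the solution of \eqref{rec} with $c=0$.
So $g$ has order at least $ne_P/d_P$ along $E_{P,1}$, whence $\dv((g/\tau^n)|_C)+nD\ge0$.
This gives an injective homomorphism of graded rings.

Conversely, let $0\ne\phi\in B_n$ and write $\dv\phi+nD=\sum(c_P/d_P)P$.
The $c_P$ are nonnegative integers, and $d_P$ divides $ne_P+c_P$.
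For $P\in\Sigma$, choose a non-exceptional prime divisor $G_P$ on $W$ meeting $E_{P,l}$ transversally at a $k(P)$-point which is not a node.
For $P\notin\Sigma$, choose one meeting $C$ transversally at $P$.
Since $R$ is henselian, $G_P$ meets the exceptional curve nowhere else.

Let $m_{P,j}$ solve \eqref{rec} with $c=c_P$.
Then $m_{P,1}$ is an integer, and so are all $m_{P,j}$ by the recursion.
The divisor
\[G=nC+\sum m_{P,j}E_{P,j}+\sum c_PG_P\]
has degree zero on each $E_{P,j}$. Also
\[(G-nC)|_C=\sum\frac{ne_P+c_P}{d_P}P=\dv\phi+nN,\]
so $G\cdot C=0$.
Since $X$ is rational, $G=\dv g$ for a rational function $g$.
The non-exceptional part of $G$ is effective, so $g\in F^n$.
The function $(g/\tau^n)|_C$ has the same divisor as $\phi$, and hence is a nonzero constant multiple of $\phi$.
\end{proof}

\subsection{The tangent sheaf of the graded ring}
Let $(d_i,e_i)$, $1\le i\le r$, be the numbers of the branches over $k^s$.
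When $r=3$, consider the condition
\begin{equation}\tag{$*$}
\begin{gathered}
\text{for every $n\ge1$ with }\ nb-\textstyle\sum_i\lceil ne_i/d_i\rceil=-1,\\
\text{there is an $i$ with $p\nmid d_i$ and $ne_i\equiv1\!\!\pmod{d_i}$.}
\end{gathered}
\end{equation}
In this subsection $k$ is algebraically closed.
Let $V$ be the complement of the vertex in $\Spec B$.

\begin{lem}\label{tangent}
The scheme $V$ is smooth.
The graded pieces $H^1(V,\Theta_V)_n$ vanish for all $n\ge1$ if and only if $r\le2$ or $(*)$ holds.
\end{lem}

\begin{proof}
By \cite{Dem}, $B$ is a finitely generated normal domain and
\[V=\Spec_C\bigoplus_{n\in\mathbb{Z}}\cO_C(\fl{nD})t^n.\]
Let $q\colon V\to C$ be the projection.
Near a point $P$ with local parameter $s$, write $D=(a/d)P$ with $d=d_P$.
Choose integers with $d\alpha+a\beta=1$, and put $x=s^\alpha t^\beta$ and $v=s^{-a}t^d$.
The monomials $s^it^n$ with $di+an\ge0$ span $k[x,v^{\pm1}]$.
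So $x,v$ are \'etale coordinates on $V$ near $q^{-1}(P)$, and
\[s=x^dv^{-\beta},\qquad t\partial_t=\beta\,x\partial_x+d\,v\partial_v.\]
If $p\nmid d$, the map $\Theta_V\to q^*\Theta_C$ has kernel generated by $t\partial_t$ and image generated by $x^{d-1}\partial_s$.
If $p\mid d$, then $p\nmid\beta$, the kernel is generated by $x^{-1}t\partial_t$, and the image by $x^d\partial_s$.
Put
\[\Delta=\sum_P\Bigl(1-\frac1{d_P}\Bigr)P,\qquad\Xi=\sum_{p\mid d_P}\frac1{d_P}P.\]
Pushing forward by the affine map $q$ and taking degree $n$, we get an exact sequence
\begin{equation}\label{seq}
0\to\cO_C(\fl{nD+\Xi})\to(q_*\Theta_V)_n\to\cO_C(\fl{nD-K_C-\Delta-\Xi})\to0.
\end{equation}
The first term has no $H^1$ by \eqref{ratl}.
The last term has degree
\[\deg\fl{nD}+2-r+\#\{i\mid p\nmid d_i,\ ne_i\equiv1 \bmod d_i\}.\]
So $H^1(V,\Theta_V)_n=0$ exactly when this number is at least $-1$.
The lemma follows from \eqref{ratl}, since $\deg\fl{nD}=nb-\sum\lceil ne_i/d_i\rceil$.
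\end{proof}

\begin{lem}\label{check}
Condition $(*)$ holds for star-shaped Hara graphs.
It also holds for the types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ when $p\nmid d_1d_2d_3$.
\end{lem}

\begin{proof}
Rounding down loses at most $\deg\Delta$.
So the last term of \eqref{seq} has degree at least $n\deg D+2-2\deg\Delta-\deg\Xi$, and it suffices to check that $2\deg\Delta+\deg\Xi\le4$.
For type $(2,2,d)$ with $p\ne2$, we have $\deg\Delta=2-1/d$ and $\deg\Xi\le1/d$.
In the other cases, $\Xi=0$ and $\deg\Delta\le2$.
\end{proof}

\subsection{Lifting the equations}
We return to an arbitrary field $k$.

\begin{lem}\label{lift}
Let $X=\Spec R$ be a singularity over $k$ with graph $\Gamma$.
If $r\le2$ or $(*)$ holds, then $R\cong\prod_nB_n$ as a $k$-algebra.
\end{lem}

\begin{proof}
Write $B=k[z_1,\dots,z_h]/I$, where $z_i$ has degree $w_i>0$, and let
\[T^1=\mathrm{Coker}\bigl(\mathrm{Der}_k(k[z],B)\to\Hom_{k[z]}(I,B)\bigr).\]
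Since $C$ is smooth and $\Sigma$ is \'etale, the formation of $B$ and $T^1$ commutes with field extensions.
Over $\bar k$, both modules in this formula equal their modules of sections over $V$, because $B$ is normal.
The normal bundle sequence of $V$ then gives Schlessinger's graded inclusion $T^1\subset H^1(V,\Theta_V)$ \cite{Schl}.
By Lemma \ref{tangent}, $T^1_n=0$ for all $n\ge1$.

By Lemma \ref{gr}, we can choose $x_i\in F^{w_i}$ lifting $z_i$.
Then
\begin{equation}\label{approx}
g(x)\in F^{m+n}\quad\text{for all $m$ and all }g\in I_m
\end{equation}
holds with $n=1$.
Suppose that it holds for some $n\ge1$.
Sending $g\in I_m$ to the class of $g(x)$ in $B_{m+n}$ defines an element of $\Hom(I,B)_n$.
As $T^1_n=0$, there are $y_i\in F^{w_i+n}$ with
\[g(x)\equiv\sum_i\frac{\partial g}{\partial z_i}(x)\,y_i\pmod{F^{m+n+1}}.\]
The terms of $g(x-y)$ of order at least two in $y$ lie in $F^{m+2n}$.
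So the elements $x_i-y_i$ satisfy \eqref{approx} with $n+1$ in place of $n$.
In the limit we obtain a filtered $k$-algebra homomorphism $\prod B_n\to R$.
It induces an isomorphism of associated graded rings, so it is an isomorphism.
\end{proof}

\subsection{End of the proof}
Theorem \ref{main} follows from Proposition \ref{Hara}, Lemma \ref{check} and the next statement.

\begin{prop}\label{strong}
Let $\Gamma$ be a chain, or a rational star-shaped graph with three branches satisfying $(*)$.
Then the conclusions of Theorem \ref{main} hold for every singularity $X$ with graph $\Gamma$ over any field of characteristic $p$.
\end{prop}

\begin{proof}
Conditions (1) and (2) of the theorem are clearly necessary. Assume that they hold.
By (1), we have $b=b'$, and there is a $k$-isomorphism $\Sigma\to\Sigma'$ preserving the numbers $d_P,e_P$.
Also $C\cong C'$.
For chains of odd length this is (2).
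Otherwise both conics have a divisor of odd degree, namely $\Sigma$ or $N$, so both are $\PP^1_k$.

We claim that some isomorphism $C\to C'$ carries $\Sigma$ to $\Sigma'$ and preserves the numbers.
There is nothing to prove if $r=0$.
If $r=3$, the map $\Sigma\to\Sigma'$ extends uniquely over $k^s$, and the extension descends to $k$.
If $\Sigma$ consists of two rational points, then $C\cong\PP^1_k$ and the claim is clear.
Finally let $\Sigma$ be a point of degree two, and identify $C$ with $C'$.
We may assume $\Sigma\ne\Sigma'$.
Then the corresponding geometric points $P_1,P_2$ and $P_1',P_2'$ are four distinct points.
A double transposition preserves the cross-ratio, so there is a unique automorphism over $k^s$ exchanging $P_i$ and $P_i'$ for $i=1,2$.
It is Galois invariant, which proves the claim.

Under this isomorphism, $D-D'$ is an integral divisor of degree zero on a conic, so it is principal.
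Hence $B\cong B'$, and $X\cong X'$ by Lemma \ref{lift}.
Over a separably closed field, the Galois action is trivial and every smooth conic is $\PP^1$. So $\Gamma$ is taut over such a field.
\end{proof}

\subsection{Consequences of the proof}

\begin{prop}\label{star}
A rational star-shaped graph is universally taut if and only if it has three branches and satisfies $(*)$.
\end{prop}

\begin{proof}
Sufficiency is Proposition \ref{strong}, and a graph with more than three branches is not potentially taut.
Suppose that $(*)$ fails, so that $H^1(V,\Theta_V)_n\ne0$ over $k_0$ for some $n\ge1$.
Let $Y$ be the minimal toric resolution of $\Spec_C\bigoplus_{m\ge0}\cO_C(\fl{mD})$, with projection $q\colon Y\to C$.
It is a $\mathbb{G}_m$-equivariant resolution of $\Spec B$ with graph $\Gamma$ \cite{Pin,Dem}.
The inclusion $(q_*S_Y)_n\subset(q_*\Theta_V)_n$ is an equality outside $\Sigma$, so it is surjective on $H^1$.
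Hence $0\ne H^1(C,(q_*S_Y)_n)\subset H^1(Y,S_Y)$, and Theorem \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codim}]
Let $\eta\in M$ be a singular point of codimension two, and let $\Gamma$ be the graph of the $F$-regular ring $\widehat{\cO}_{M,\eta}$.
Lift a separating transcendence basis of $k(\eta)$ to $\cO_{M,\eta}$.
After passing to an \'etale neighborhood, we may then assume that $\cO_{M,\eta}$ contains its residue field $K$.
After a further finite separable extension, the Galois action on $\Gamma$ is trivial and $C\cong\PP^1_K$.

By Proposition \ref{Hara}, $\Gamma$ is the graph of an $F$-regular singularity over the ground field.
Such a singularity is the completion of $\Aff^2/G$ for a finite linearly reductive $G\subset\mathrm{GL}_2$ \cite{LMM}.
By Theorem \ref{main}, $\cO_{M,\eta}$ and the local ring of $(\Aff^2/G)\otimes K$ at the origin have $K$-isomorphic completions.
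By Artin approximation \cite[Corollary 2.6]{Art69}, they have a common \'etale neighborhood.

Now $K$ is the function field of a variety \'etale over $\Aff^{n-2}$.
Spreading out, we obtain a variety \'etale over both $M$ and $(\Aff^2/G)\times\Aff^{n-2}$ whose image in $M$ contains $\eta$.
These open images, together with the smooth locus, contain all points of codimension at most two.
\end{proof}

\section{Mixed characteristic}

We prove Theorem \ref{mixed}.
Fix a homomorphism $\Lambda\to R$ inducing the identity of $k$, and replace $Y$ by its completion along $E$.
We embed $Y$ as a divisor in a formal threefold which is smooth over $\Lambda$.

\subsection{Local construction}
Since the resolution is good, every point of $E$ has an affine neighborhood $U$ with functions $x,y$ on $Y|_U$ as follows.
The curve $E$ is defined by $g=y$ or by $g=xy$, and $(x,y)$ maps $U$ \'etale to $\{g=0\}\subset\Aff^2_k$.
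Let $\cU$ be the formal scheme which is \'etale over the $(p,g)$-adic completion of $\Aff^2_\Lambda$ and has reduction $U$.
The map $(x,y)$ lifts uniquely to $\iota\colon Y|_U\to\cU$ inducing the identity of $U$.

On $Y|_U$ we have $p=gh$ for some function $h$.
The map $\iota^*$ is surjective modulo $g$, hence surjective.
Lift $h$ to a function $\tilde h$ on $\cU$.
The surjection
\[\cO(\cU)/(p-g\tilde h)\longrightarrow\cO(Y|_U)\]
is bijective modulo $g$, and its target has no $g$-torsion.
Its kernel is therefore $g$-divisible, and so it is zero.
Thus $\iota$ identifies $Y|_U$ with the divisor $p=g\tilde h$.

Suppose that $U$ contains no node, and that $(\cU',\iota')$ comes from another choice $x',y'$.
We may assume $g=y$ and $g'=y'=uy$ with $u$ a unit on $Y|_U$.
Lift $x'$ and $u$ to $\cU$.
By \'etaleness, these lifts define a $\Lambda$-morphism $\psi\colon\cU\to\cU'$ with $\psi\iota=\iota'$.
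It is the identity on $U$ and pulls back the regular sequence $(p,y')$ to $(p,\text{unit}\cdot y)$.
So it is an isomorphism, and it matches the divisors $y=0$ and $y'=0$.

\subsection{Gluing and global functions}
Cover $E$ by finitely many such open sets.
Choose a dense affine open set $E_i^\circ\subset E_i$ which contains no node and lies in every member of the cover meeting $E_i$.
For each of the finitely many remaining points $w$, define $U_w$ as in Section 3.2. It lies in a member of the cover.
Choose thickenings $\cU$ over all $U_w$ and $E_i^\circ$, and glue each of the former to the latter by isomorphisms $\psi$.
As before, no cocycle condition arises.

We obtain a formal scheme $\cY$, formally smooth over $\Lambda$, with a relative simple normal crossing divisor $\cE=\sum\cE_i$ lifting $E$.
It contains $Y$ as a Cartier divisor, and $\cE_i|_Y=E_i$.

Let $\cL$ be the ideal of $Y$.
It is locally generated by $p-g\tilde h$, so $\cL|_{\cE}=p\cO_{\cE}\cong\cO_{\cE}$.
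Hence $L=\cL|_Y$ is numerically trivial. We have
\[H^1(Y,L^n(-E))=0\qquad(n\ge0).\]
Indeed, if $X$ is rational, then $L$ is trivial, $H^1(\cO_Y)=0$, and $R$ surjects onto $H^0(\cO_E)=k$.
In the other case $L^n(-E)$ is numerically equivalent to $K_Y$, and such line bundles have no $H^1$ by \cite[Theorem 10.4]{Kol}.
The $\cL$-adic filtration is complete, so computing with two affine open sets gives
\begin{equation}\label{van}
H^1(\cY,\cL^j(-\cE))=0\qquad(j\ge0).
\end{equation}

Put $A=H^0(\cY,\cO_{\cY})$ and $A_+=H^0(\cY,\cO_{\cY}(-\cE))$.
Then $A$ has no $p$-torsion, and $A=\Lambda\oplus A_+$ since $H^0(\cO_{\cE})=\Lambda$.
By \eqref{van} with $j=1$, the section $p$ of $\cL|_{\cE}$ lifts to a generator of $\cL$.
This generator is $p-f$ for some $f\in A_+$.

For any $f'\in A_+$, let $Y_{f'}\subset\cY$ be the divisor $p=f'$.
Each $\cE_i$ cuts out $E_i$ on it.
So $Y_{f'}$ is regular and contains $E$ as a simple normal crossing divisor, with self-intersection numbers $\deg\cO(\cE_i)|_{E_i}$ independent of $f'$.
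By \eqref{van} with $j=0$, the ideal $A_+$ surjects onto $H^0(Y_{f'},\cO(-E))$. Therefore
\[A/(p-f')=H^0(Y_{f'},\cO_{Y_{f'}}).\]
In particular $A/(p-f)=R$.
As $A$ is $(p-f)$-adically complete, it is a complete Noetherian local ring of dimension three.

The maximal ideal of $A$ generates an ideal of definition of $\cY$, and some combination of the $\cE_i$ is ample on $E$.
By Grothendieck's existence theorem, $Y_{f'}$ is the completion of a connected regular surface, projective over its two-dimensional ring of functions $A/(p-f')$.
So this ring is normal, and $Y_{f'}$ is a good resolution of it.
This proves (1).

\subsection{Uniqueness of $A$}
Put $Y_k=\cY\otimes_\Lambda k$, and suppose that $H^1(Y_k,S_{Y_k})=0$.
Then $(\cY,\cE)$, and hence $A$, is determined by $Y_k$.
Indeed, an isomorphism modulo $p^n$ between two liftings extends locally modulo $p^{n+1}$, by lifting coordinates as in Section 3.3.
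The local extensions form a torsor under $S_{Y_k}$, so a global one exists.

For (2), take $Y$ to be the minimal log resolution.
By Theorem \ref{crit}, $Y_k\cong Y_0\otimes k$ for a fixed $Y_0$ over $k_0$ with $H^1(S_{Y_0})=0$.

For (3), take $Y$ to be the resolution $W$ of Section \ref{central}.
Then $Y_k$ is the corresponding resolution of $\Spec A/pA$, which has the same graph, Galois action and conic as $X$.
By Proposition \ref{strong}, these data determine $Y_k$, and $\Gamma_X$ is universally taut.
The group $H^1(S)$ commutes with field extensions.
It is unchanged by blowing up a node, since $S$ pulls back to $S$ under such a blow-up.
So $H^1(S_{Y_k})=0$ by Theorem \ref{crit}. \qed

\section{Discussion of the $F$-pure cases}

For $F$-pure singularities, tautness over imperfect fields depends on a determinant modulo $p$.
By the determinant of a graph we mean that of its intersection matrix; it is $1$ for the empty graph.

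\begin{thm}\label{Fpure}
The graph $\Gamma$ of an $F$-pure singularity over $k_0$ is universally taut if and only if it is one of the following:
\begin{enumerate}
\item a Hara graph;
\item a star-shaped graph of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$;
\item a cycle whose determinant is prime to $p$;
\item a $\tilde D$-graph in which the chain strictly between the two centers has determinant prime to $p$.
\end{enumerate}
\end{thm}

We go through Proposition \ref{HaraPure}.
The graphs in (1) and (2) are universally taut by Lemma \ref{check} and Proposition \ref{strong}.
Simple elliptic graphs and graphs of type $(2,2,2,2)$ are not potentially taut.
The graph of a rational double point which is not $F$-regular is not taut even over $k_0$ \cite{Art77}.
By Theorem \ref{crit}, it remains to compute $H^1(Y,S_Y)$ for every $Y$ over $k_0$ whose graph is a cycle, or a $\tilde D$-graph with $p\ne2$.

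\subsection{Cycles}
Write $S=S_Y$ and $b_i=-E_i^2$. There is an exact sequence
\[0\to\cO_{E_i}\xrightarrow{\ v_i\ }S|_{E_i}\to\Theta_{E_i}(-N_i)\to0,\]
where $v_i=y\partial_y$ for a local equation $y$ of $E_i$.
The fiber of $S$ at a node of $E_i\cup E_j$ has basis $v_i,v_j$.
If $E_i\cong\PP^1$ has two nodes, then $S|_{E_i}$ is trivial.
The sections extending the vectors $v_{i-1}$ and $v_{i+1}$ at its nodes satisfy
\begin{equation}\label{rel}
v_{i-1}+v_{i+1}=b_iv_i.
\end{equation}
Indeed, these data depend only on the normal bundle and the nodes.
On the total space of $\cO(-b_i)$, with charts related by $x'=1/x$ and $y'=x^{b_i}y$, we have $x\partial_x+x'\partial_{x'}=b_i\,y\partial_y$.

Let $E$ be a cycle. We claim that $H^1(Y,S(-E))=0$.
Suppose first that all $b_i\ge2$.
For $n\ge1$, the group $H^1(E,S(-nE)|_E)$ is dual to $H^0(E,S^\vee(nE)\otimes\omega_E)$.
On $E_i$, the latter sheaf is a sum of line bundles of degree $n(2-b_i)\le0$, and this degree is negative for some $i$.
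A section vanishes on that component, hence on its neighbors, and so everywhere.
This proves the claim in this case.
Otherwise $Y$ is the blow-up of the minimal resolution at the node of an irreducible exceptional curve.
The same argument applies on the minimal resolution, and the blow-up does not change $H^1(S(-E))$.

Thus $H^1(Y,S)=H^1(E,S|_E)$.
This is the cokernel of the map from $\bigoplus H^0(E_i,S|_{E_i})$ to the sum of the fibers at the nodes.
After orienting the cycle, the section $v_i$ identifies the two copies of $v_i$, and a second section on $E_i$ imposes \eqref{rel}.
So $H^1(Y,S)$ is the cokernel of the intersection matrix over $k_0$.
This settles the cycles.

\subsection{$\tilde D$-graphs}
Write $E=E'+L$, where $L$ is the sum of the four end curves.
The divisor $2(K_Y+E')+L$ is numerically trivial, hence principal.
So there is a double cover $\rho\colon\tilde Y\to Y$ branched along $L$.
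Since $p\ne2$, we have $S_{\tilde Y}=\rho^*S$.
The preimage of $E'$ is a cycle of rational curves, and the reduced preimage of $L$ consists of four $(-1)$-curves.
Let $\sigma\colon\tilde Y\to\bar Y$ contract them to points $Q_1,\dots,Q_4$ of the cycle $\bar E$.

On each $(-1)$-curve, $S_{\tilde Y}$ is a sum of line bundles of nonnegative degree, so $R^1\sigma_*S_{\tilde Y}=0$.
A vector field lifts to $\tilde Y$ exactly when it vanishes at the $Q_j$, so
\[0\to\sigma_*S_{\tilde Y}\to S_{\bar Y}\to\bigoplus_jT_{Q_j}\bar E\to0\]
is exact.
The covering involution acts by $-1$ on the last term.
Taking invariants, denoted by $+$, and using the result for cycles, we get
\[H^1(Y,S)=H^1(\bar Y,S_{\bar Y})^+=H^1(\bar E,S_{\bar Y}|_{\bar E})^+.\]
This isomorphism factors through the surjection $H^1(Y,S)\to H^1(E',S|_{E'})$, which is therefore bijective.

On a center $E_i$ we have $S|_{E_i}\cong\cO\oplus\cO(-1)$, so its $H^1$ vanishes and its $H^0$ is spanned by $v_i$.
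As for cycles, $H^1(E',S|_{E'})$ is then generated by the $v_i$, with the relations $v_i=0$ at the two centers and \eqref{rel} at the curves between them.
It is the cokernel over $k_0$ of the intersection matrix of those curves.
This completes the proof of Theorem \ref{Fpure}. \qed

\begin{rem}
In \cite[\S5.5]{Tan}, Tanaka found a $\tilde D$-graph with $H^1(P,\Theta_P)\ne0$ for $p=3$.
Its centers are joined by a single $(-3)$-curve.
By Theorem \ref{Fpure}, this graph is not taut over any imperfect separably closed field of characteristic $3$, and it is universally taut for every $p\ge5$.
\end{rem}

\subsection{An explicit inseparable form}\label{example}
Let $K$ be separably closed and imperfect, and let $n\ge4$ be a multiple of $p$.
For $a\in K^\times$ put
\[R_a=K[[x,y,z]]/(F_a),\qquad F_a=xyz+ax^n+y^n+z^n.\]
Blowing up the origin gives a triangle of lines whose vertices have the form $uv=w^{n-3}$.
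So all $R_a$ are cusps with the same graph, and they are $F$-pure if $[K:K^p]<\infty$.
Moreover $R_a$ and $R_1$ become isomorphic over $K(a^{1/n})$.

Let $a\notin K^p$, and choose a derivation $\delta$ of $K$ with $\delta(a)=1$.
It extends to $R_1$.
If it extended to $R_a$, applying it to $F_a=0$ would give $x^n\in(F_a,xy,yz,zx)$, which is false.
Hence $R_a\not\cong R_1$ over $K$.
By Theorem \ref{main}, this cannot happen for $F$-regular singularities.

\begin{thebibliography}{CMPST}

\bibitem[Art69]{Art69} M.~Artin, \textit{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[Art70]{Art70} M.~Artin, \textit{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970).

\bibitem[Art77]{Art77} M.~Artin, \textit{Coverings of the rational double points in characteristic $p$}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

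\bibitem[CMPST]{CMPST} J.~Carvajal-Rojas, L.~Ma, T.~Polstra, K.~Schwede and K.~Tucker, \textit{Covers of rational double points in mixed characteristic}, arXiv:1908.01416.

\bibitem[Dem]{Dem} M.~Demazure, \textit{Anneaux gradu\'es normaux}, in: Introduction \`a la th\'eorie des singularit\'es II, Hermann, 1988.

\bibitem[GKKP]{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, \textit{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[Har]{Har} N.~Hara, \textit{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998).

\bibitem[Kat]{Kat} K.~Kato, \textit{Toric singularities}, Amer. J. Math. \textbf{116} (1994).

\bibitem[KS]{KS} T.~Kawakami and K.~Sato, \textit{Classification of strongly $F$-regular and $F$-pure surface singularities with imperfect residue fields}, arXiv:2611.27597.

\bibitem[Kol]{Kol} J.~Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge University Press, 2013.

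\bibitem[Lau1]{Lau1} H.~Laufer, \textit{Deformations of resolutions of two-dimensional singularities}, Rice Univ. Studies \textbf{59} (1973).

\bibitem[Lau2]{Lau2} H.~Laufer, \textit{Taut two-dimensional singularities}, Math. Ann. \textbf{205} (1973).

\bibitem[LN]{LN} Y.~Lee and N.~Nakayama, \textit{Simply connected surfaces of general type in positive characteristic via deformation theory}, Proc. London Math. Soc. \textbf{106} (2013).

\bibitem[LMM]{LMM} C.~Liedtke, G.~Martin and Y.~Matsumoto, \textit{Linearly reductive quotient singularities}, arXiv:2102.01067.

\bibitem[LS]{LS} C.~Liedtke and M.~Satriano, \textit{On rational double points over nonclosed fields}, preprint, 2025.

\bibitem[Lip]{Lip} J.~Lipman, \textit{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[MS]{MS} V.~B.~Mehta and V.~Srinivas, \textit{Normal $F$-pure surface singularities}, J. Algebra \textbf{143} (1991).

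\bibitem[PS]{PS} H.~Park and D.~Shin, \textit{Quiver representations and a sharp cohomological criterion for taut surface singularities}, arXiv:2610.25654.

\bibitem[Pin]{Pin} H.~Pinkham, \textit{Normal surface singularities with $\mathbb{C}^*$ action}, Math. Ann. \textbf{227} (1977).

\bibitem[Schl]{Schl} M.~Schlessinger, \textit{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971).

\bibitem[Sch]{Sch} F.~Sch\"uller, \textit{On taut singularities in arbitrary characteristics}, arXiv:1303.6128.

\bibitem[Tan]{Tan} Y.~Tanaka, \textit{On tautness of two-dimensional $F$-regular and $F$-pure rational singularities}, arXiv:1502.07236.

\bibitem[TW]{TW} M.~Tomari and K.-i.~Watanabe, \textit{Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution}, Publ. RIMS \textbf{25} (1989).

\end{thebibliography}

\end{document}
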